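\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\skein}{\mathscr{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\hT}{\hat{T}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Positive polynomial bases of skein algebras]{Classification of positive polynomial bases of skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all normalized sequences of polynomials which give a positive basis of the skein algebra of a surface over $\BZ[q^{\pm1}]$. Apart from the closed torus and the spheres with at most three punctures, the answer does not depend on the surface. Besides the two types of Chebyshev polynomials there are uncountably many such sequences, and each is given by a product formula of the kind found in Steinberg's tensor product theorem.
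\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $\Sigma=\Sigma_{g,p}$ be the oriented surface of genus $g$ with $p$ punctures, and let $\skein(\Sigma)$ be its Kauffman bracket skein algebra over $\BZ[q^{\pm1}]$. Call a sequence of polynomials $(P_n)_{n\ge0}$ over this ring \emph{normalized} if each $P_n$ is monic of degree $n$. Such a sequence turns the multicurve basis of $\skein(\Sigma)$ into a new basis, by substituting $P_n(c)$ for $n$ parallel copies of a curve $c$. The sequence is \emph{positive on $\Sigma$} if the structure constants of the new basis lie in $\BZ_+[q^{\pm1}]$. We write $(P_n)\le(Q_n)$ if every $Q_n$ is a $\BZ_+[q^{\pm1}]$-linear combination of the $P_k$. Details are in Section~\ref{sec-skein}.

The Chebyshev polynomials of type one and type two are given by
\[T_n(t+t^{-1})=t^n+t^{-n},\qquad S_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n}.\]
Put $\hT_0=1$ and $\hT_n=T_n$ for $n>0$. Following Fock and Goncharov \cite{FG}, Thurston \cite{Th} conjectured that $(\hT_n)$ is positive on all surfaces, and that $(S_n)$ is positive when the Euler characteristic is negative. Queffelec \cite{Que} proved the conjecture for $(S_n)$. Positivity of $(\hT_n)$ is due to Frohman and Gelca \cite{FrG} for the closed torus, to Bousseau \cite{Bou} for $\Sigma_{1,1}$ and $\Sigma_{0,4}$, and to Mandel and Qin \cite{MQ} for all punctured surfaces. Recently Arthamonov, Sarafannikov and Solovyev \cite{ArSS} deduced the remaining cases from Queffelec's theorem.

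In the other direction, L\^e, Thurston and Yu \cite{LTY}, extending \cite{Le}, showed that a positive sequence with integer coefficients satisfies $(\hT_n)\le(P_n)\le(S_n)$, provided $g\ge1$ or $p\ge4$. They also showed that $(\hT_n)$ is the only positive sequence on the closed torus. The other surfaces covered by their bounds are those with $3g+p\ge4$. On these, both ends of the interval are now known to be positive, and the remaining question is which sequences in between are. We answer it, without assuming that the coefficients are integers.

\begin{thm}\label{thm-1}
Let $3g+p\ge4$. A normalized sequence $(P_n)$ over $\BZ[q^{\pm1}]$ is positive on $\Sigma_{g,p}$ if and only if
\begin{enumerate}
\item every $P_n$ has integer coefficients,
\item $(\hT_n)\le(P_n)\le(S_n)$, and
\item every product $P_i(x)P_j(x)$ is a $\BZ_+$-linear combination of the $P_k(x)$.
\end{enumerate}
\end{thm}

Our main result lists all solutions of these conditions. For $m\in\{1,2,\dots,\infty\}$ let
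\[D^{(m)}_n=\begin{cases}S_n,&n<2m,\\ S_n-S_{n-2m},&n\ge2m.\end{cases}\]
Thus $D^{(1)}_n=\hT_n$ and $D^{(\infty)}_n=S_n$. Given a finite or infinite list of integers $\ell_1,\ell_2,\ldots\ge2$, put $L_0=1$ and $L_i=\ell_1\cdots\ell_i$.

\begin{thm}\label{thm-2}
Let $3g+p\ge4$. The normalized sequences over $\BZ[q^{\pm1}]$ which are positive on $\Sigma_{g,p}$ are exactly the following.

(I) For each infinite list $\ell_1,\ell_2,\dots$, the sequence
\[P_n(x)=\prod_{i\ge0}S_{n_i}\big(T_{L_i}(x)\big),\]
where $n=\sum_{i\ge0}n_iL_i$ with $0\le n_i<\ell_{i+1}$.

(II) For each finite list $\ell_1,\dots,\ell_s$, $s\ge0$, and each $m\in\{1,2,\dots,\infty\}$, the sequence
\[P_n(x)=D^{(m)}_{n_s}\big(T_{L_s}(x)\big)\prod_{0\le i<s}S_{n_i}\big(T_{L_i}(x)\big),\]
where $n=\sum_{i=0}^sn_iL_i$ with $0\le n_i<\ell_{i+1}$ for $i<s$, and $n_s\ge0$.

Different data give different sequences.
\end{thm}

So there is a continuum of positive sequences. The two known ones are those of type (II) with $s=0$ and $m=1,\infty$. If all $\ell_i$ in (I) are equal to a prime $\ell$, then by Steinberg's tensor product theorem \cite{St} the $P_n$ are the characters of the simple $SL_2$-modules in characteristic $\ell$. Hence the simple characters of $SL_2$ give a positive basis in every characteristic.

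Section~\ref{sec-results} has sharper statements, which allow other ground rings and a different sequence on each curve.

\begin{remark}
The ``if'' part of Theorem~\ref{thm-1} rests on two earlier works. One is the theorem of the preprint \cite{Que}, quoted below as Theorem~\ref{thm-que}. The other is the induction on intersection numbers which \cite{ArSS} introduced for $(\hT_n)$ and $(S_n)$; we show in Section~\ref{sec-suff} that it needs only conditions (2) and (3). The ``only if'' part is a short addition to \cite{LTY}. The principal new argument is the solution of (1)--(3) in Section~\ref{sec-class}. The fact that every positive sequence appears in Theorem~\ref{thm-2} does not depend on \cite{Que}.
\end{remark}

\begin{remark}
Condition (3) does not follow from the other two. Take $P_4=T_4+1$ and $P_n=\hT_n$ for $n\neq4$. Then (1) and (2) hold, but $P_1P_3=P_4+P_2-P_0$.
\end{remark}

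\begin{remark}
The sequences of Theorem~\ref{thm-2} remain positive over $\BZ$ with $q=1$. We do not claim that the list is complete in that setting, since the upper bound uses that $q$ is an indeterminate.
\end{remark}

\section{Skein algebras}\label{sec-skein}

\subsection{Basic definitions}
We use the conventions of \cite{LTY}. The ground ring is a commutative domain $R$ with a chosen unit $q$. The skein algebra $\skein(\Sigma;R)$ of Przytycki and Turaev \cite{Prz,Tu} is spanned by framed links in $\Sigma\times(-1,1)$, subject to Kauffman's relations: a crossing is the sum of its two smoothings with coefficients $q$ and $q^{-1}$, and a trivial loop is $-q^2-q^{-2}$. Links are multiplied by stacking.

By a \emph{curve} we mean a simple closed curve which does not bound a disk; it may be peripheral. A \emph{multicurve} is a finite, possibly empty, disjoint union of curves. Both are considered up to isotopy. Multicurves form an $R$-basis of $\skein(\Sigma;R)$ \cite{Prz}. The geometric intersection number of two multicurves is denoted by $I(\alpha,\beta)$. It is additive over components.

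\subsection{Bases}
A \emph{family} $\bP$ assigns a normalized sequence $P^c=(P^c_n)$ over $R$ to each curve $c$. For a multicurve $\gamma=c_1^{n_1}\cdots c_r^{n_r}$ with the $c_i$ distinct, let
\[\bP(\gamma)=P^{c_1}_{n_1}(c_1)\cdots P^{c_r}_{n_r}(c_r).\]
The difference $\bP(\gamma)-\gamma$ is a combination of multicurves obtained by deleting components of $\gamma$. Hence the $\bP(\gamma)$ form a basis $B_\bP$ of $\skein(\Sigma;R)$. We regard a single sequence as a constant family.

For a multicurve $\mu$, let $F^\mu_k$ be the span of the multicurves $\gamma$ with $I(\mu,\gamma)\le k$. The following properties of this filtration are standard; compare \cite[Section 4]{Mu}.

\begin{lemma}\label{lem-filt}
The elements $\bP(\gamma)$ with $I(\mu,\gamma)\le k$ form a basis of $F^\mu_k$, and $F^\mu_kF^\mu_l\subset F^\mu_{k+l}$.
\end{lemma}

\begin{proof}
The first claim holds because deleting components does not increase $I(\mu,\cdot)$. For the second, put two multicurves in minimal position with $\mu$, with their mutual crossings away from $\mu$. Smoothing these crossings creates no new intersections with $\mu$.
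\end{proof}

\subsection{Positivity}
Fix a \emph{positive part} $R_+\subset R$, that is, a subset which contains $q^{\pm1}$, is closed under sums and products, and satisfies $R_+\cap(-R_+)=\{0\}$. For a subring $K\subset\BR$, with $q=1$, we use $K_+=K\cap[0,\infty)$. For $K[q^{\pm1}]$ we use $K_+[q^{\pm1}]$. A family $\bP$ is \emph{positive on $\Sigma$ over $R$} if $B_\bP$ has structure constants in $R_+$. The order $\le$ on normalized sequences is defined as in the introduction, using $R_+$.

We call a normalized sequence $P=(P_n)$ \emph{admissible over $R$} if
\begin{enumerate}
\item[(A1)] $(\hT_n)\le(P_n)\le(S_n)$, and
\item[(A2)] each $P_iP_j$ is an $R_+$-linear combination of the $P_k$.
\end{enumerate}
If $P_1=x+\delta$, then (A1) gives $\pm\delta\in R_+$. So an admissible sequence has $P_1=x$.

We need two known results.

\begin{theorem}[{\cite[Theorem 2.4(a)]{LTY}}]\label{thm-lty}
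Let $g\ge1$ or $p\ge4$. If a normalized sequence $(P_n)$ is positive on $\Sigma_{g,p}$ over $R$, then $(P_n)\ge(\hT_n)$ and $P_1=x$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.7]{Que}}]\label{thm-que}
If $\Sigma$ is not the closed torus, then $(S_n)$ is positive on $\Sigma$ over $\BZ[q^{\pm1}]$.
\end{theorem}

Queffelec works with the $\mathfrak{gl}_2$ skein algebra; for the passage to the Kauffman bracket see \cite[proof of Corollary B]{ArSS}. We use Theorem~\ref{thm-que} only for products of two curves. It holds over any $R$, because $R_+$ contains the image of $\BZ_+[q^{\pm1}]$.

\subsection{Results}\label{sec-results}
Theorems~\ref{thm-1} and~\ref{thm-2} follow from the next three statements.

\begin{theorem}\label{thm-suff}
Let $R$ be any ground ring with a positive part, and suppose $\Sigma$ is not the closed torus. If every member $P^c$ of a family $\bP$ is admissible over $R$, then $\bP$ is positive on $\Sigma$ over $R$.
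\end{theorem}

\begin{theorem}\label{thm-nec}
Let $R=K[q^{\pm1}]$, where $K$ is a subring of $\BR$.

(a) If $3g+p\ge4$ and a normalized sequence is positive on $\Sigma_{g,p}$ over $R$, then it has coefficients in $K$ and is admissible over $K$.

(b) If $g\ge2$ and a family $\bP$ is positive on $\Sigma_{g,0}$ over $R$, then every $P^c$ has coefficients in $K$ and is admissible over $K$.
\end{theorem}

For $\ell\ge2$ and a normalized sequence $Q$, define a normalized sequence $\St_\ell(Q)$ by
\[\St_\ell(Q)_{j+\ell k}(x)=S_j(x)\,Q_k\big(T_\ell(x)\big),\qquad 0\le j<\ell,\quad k\ge0.\]

\begin{theorem}\label{thm-class}
A normalized sequence $P$ is admissible over $\BZ$ if and only if either $P=D^{(m)}$ for some $m\in\{1,2,\dots,\infty\}$, or $P=\St_\ell(Q)$ for some $\ell\ge2$ and some $Q$ admissible over $\BZ$. The two cases exclude each other, and $P$ determines $m$, respectively $\ell$ and $Q$.
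\end{theorem}

Theorem~\ref{thm-1} is the case $R=\BZ[q^{\pm1}]$ of Theorems~\ref{thm-suff} and~\ref{thm-nec}(a). Theorem~\ref{thm-2} is obtained by iterating Theorem~\ref{thm-class}, in Section~\ref{sec-end}. On a closed surface of genus at least $2$ we also get all positive families over $\BZ[q^{\pm1}]$: one chooses a sequence from Theorem~\ref{thm-2} for each curve, and the choices are independent.

\begin{remark}
For $\lambda\ge0$ let $C^\lambda_n$ be the monic ultraspherical polynomials on $[-2,2]$, so that $C^0_n=\hT_n$ and $C^1_n=S_n$. They satisfy (A2) by Dougall's linearization formula, and the sequence $C^\lambda$ increases strictly with $\lambda$ by Gegenbauer's connection formula \cite[Sections 6.8 and 7.1]{AAR}. So for $3g+p\ge4$, it is positive over $\BR[q^{\pm1}]$ exactly when $\lambda\le1$. In particular a path of positive bases joins the two Chebyshev bases.
\end{remark}

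\section{Sufficiency, Proof of Theorem~\ref{thm-suff}}\label{sec-suff}

This section adapts \cite[Section 3]{ArSS} to families. The first lemma is the version of \cite[Propositions 3.1 and 3.2]{ArSS} that we need. It holds for an arbitrary family $\bP$. From now on $S_{-1}=0$.

\begin{lemma}\label{lem-twist}
Let $a$ be a curve, and let $\beta$ be a non-empty multicurve all of whose components have non-zero intersection number with $a$. Put $m=I(a,\beta)$. There are distinct multicurves $\beta_j$, $j\in\BZ$, with $\beta_0=\beta$ and $I(a,\beta_j)=m$, and elements $r_j\in F^a_{m-1}$, such that
\begin{align}
a\,\bP(\beta_j)&=q^m\bP(\beta_{j+1})+q^{-m}\bP(\beta_{j-1})+r_j,\label{eq-one}\\
T_k(a)\,\bP(\beta)&=q^{km}\bP(\beta_k)+q^{-km}\bP(\beta_{-k})+\sum_{|j|<k}q^{jm}S_{k-1-|j|}(a)\,r_j\qquad(k\ge0).\label{eq-many}
\end{align}
The same holds with all products reversed, $q$ replaced by $q^{-1}$, and other $r_j\in F^a_{m-1}$.
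\end{lemma}

\begin{proof}
Put $\beta$ in minimal position with $a$, so that it meets an annular neighborhood of $a$ in $m$ parallel arcs. Let $\beta_j$ be the result of reconnecting the ends of these arcs with a shift by $j$ steps, i.e.\ of applying $j/m$ of a Dehn twist. The positive direction is the one produced by the smoothings of $a\beta$ with coefficient $q$.

Up to sliding endpoints along $a$, the arcs of $\beta_j\setminus a$ are those of $\beta\setminus a$. So $\beta_j$ forms no bigon with $a$, and each of its components meets $a$. By the bigon criterion \cite[Section 1.2]{FM}, $\beta_j$ is a multicurve with $I(a,\beta_j)=m$, and deleting any component lowers this number. Hence
\begin{equation}\label{eq-lead}
\bP(\beta_j)-\beta_j\in F^a_{m-1}.
\end{equation}
The $\beta_j$ are distinct because their Dehn--Thurston twist coordinates along $a$ differ \cite{PH}.

Smooth the $m$ crossings of $a\beta_j$. The two states in which all smoothings have the same type contribute $q^{m}\beta_{j+1}$ and $q^{-m}\beta_{j-1}$. Any other state has two consecutive crossings on $a$ with opposite smoothings. It therefore contains an arc which returns to the same side of the annulus, and so it lies in $F^a_{m-1}$. Together with \eqref{eq-lead} and $aF^a_{m-1}\subset F^a_{m-1}$, this proves \eqref{eq-one}.

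With $e_j=q^{jm}\bP(\beta_j)$ and $\rho_j=q^{jm}r_j$, Equation~\eqref{eq-one} reads $ae_j=e_{j+1}+e_{j-1}+\rho_j$. It follows that the elements
\[E_k=e_k+e_{-k}+\sum_{|j|<k}S_{k-1-|j|}(a)\rho_j\]
satisfy $E_0=2e_0$, $E_1=ae_0$ and $E_{k+1}=aE_k-E_{k-1}$. Thus $E_k=T_k(a)e_0$, which is \eqref{eq-many}. Reversing the products only exchanges the coefficients of the two smoothings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-suff}]
Let $C$ be the $R_+$-span of $B_\bP$. We prove $\bP(\alpha)\bP(\beta)\in C$ by induction on $N=I(\alpha,\beta)$. If $N=0$, then $\alpha$ and $\beta$ can be made disjoint, and we apply (A2) to each curve they have in common.

Let $N>0$. Suppose $\alpha=\alpha'\sqcup\alpha''$, where the two parts have no curve in common. Then $\bP(\alpha)=\bP(\alpha'')\bP(\alpha')$, and Lemma~\ref{lem-filt} gives
\begin{equation}\label{eq-split}
\bP(\alpha')\bP(\beta)\in F^{\alpha''}_{I(\alpha'',\beta)}.
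\end{equation}
If $I(\alpha'',\beta)=0$, then by \eqref{eq-split} and the case $N=0$ it suffices to treat the pair $(\alpha',\beta)$. The same applies to $\beta$. So we may assume that each component of either multicurve has non-zero intersection number with the other multicurve.

\emph{Case 1: $\alpha$ has two non-isotopic components.} Split $\alpha$ as above with both parts non-empty. Then $I(\alpha',\beta)$ and $I(\alpha'',\beta)$ are both less than $N$. By induction and \eqref{eq-split}, $\bP(\alpha')\bP(\beta)$ is an $R_+$-linear combination of elements $\bP(\gamma)$ with $I(\alpha'',\gamma)<N$. By induction again, each $\bP(\alpha'')\bP(\gamma)$ is in $C$.

\emph{Case 2: $\alpha=a^n$ for a curve $a$ and $n\ge2$.} Apply Lemma~\ref{lem-twist}, where $m=N/n<N$. Since $a=\bP(a)$, the induction hypothesis gives $a\bP(\beta_j)\in C$. The expansion of $r_j$ in $B_\bP$ does not involve $\bP(\beta_{j\pm1})$, so \eqref{eq-one} shows that $r_j$ is an $R_+$-linear combination of elements $\bP(\gamma)$ with $I(a,\gamma)<m$.

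Let $d<n$. The upper bound in (A1) makes $S_d(a)$ an $R_+$-linear combination of the $\bP(a^i)$ with $i\le d$. For these $i$ and $\gamma$ we have $I(a^i,\gamma)<N$, so $S_d(a)r_j\in C$ by induction. Now \eqref{eq-many} shows that $\hT_k(a)\bP(\beta)\in C$ for $1\le k\le n$, and this is trivial for $k=0$. The lower bound in (A1) then gives $P^a_n(a)\bP(\beta)\in C$.

\emph{Case 3: $\alpha$ is a curve.} If $\beta$ is not a curve, argue as in Cases 1 and 2 with the two sides exchanged. If $\beta$ is a curve, then $\bP(\alpha)\bP(\beta)=\alpha\beta$. By Theorem~\ref{thm-que} this is an $R_+$-linear combination of products $S_{n_1}(c_1)\cdots S_{n_r}(c_r)$, with the $c_i$ disjoint and distinct. These are in $C$ by the upper bound in (A1).
\end{proof}

\section{Necessity, Proof of Theorem~\ref{thm-nec}}\label{sec-nec}

In this section $R=K[q^{\pm1}]$. Note that if a sum of elements of $R_+$ lies in $K$, then so does each summand.

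\begin{lemma}\label{lem-const}
Let $(P_n)$ be a normalized sequence over $R$ which satisfies (A2), $P_1=x$ and $(P_n)\ge(\hT_n)$. Then $P_n\in K[x]$ for all $n$.
\end{lemma}

\begin{proof}
By (A2), $x^n=P_1^n$ is the sum of $P_n$ and an $R_+$-linear combination of $P_0,\dots,P_{n-1}$. So both $P_n$ and $x^n-P_n$ have coefficients in $R_+$ in the basis $(\hT_k)$. The coefficients of their sum $x^n$ are integers. Hence those of $P_n$ lie in $K$.
\end{proof}

We recall some products on $\Sigma_{1,1}$ and $\Sigma_{0,4}$, whose non-peripheral curves are labeled by coprime pairs of integers up to sign. Let $a=(1,0)$ and $b_n=(n,1)$. On $\Sigma_{1,1}$ put $e=1$ and $z=0$. On $\Sigma_{0,4}$ put $e=2$ and $z=\gamma_1\gamma_3+\gamma_2\gamma_4$, where the $\gamma_i$ are the peripheral curves, numbered as in \cite{LTY}. Smoothing the $e$ crossings gives
\begin{equation}\label{eq-ab}
ab_0=q^eb_1+q^{-e}b_{-1}+z,\qquad b_0a=q^{-e}b_1+q^eb_{-1}+z.
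\end{equation}
By \cite[Lemmas 5.3 and 5.5]{LTY}, for $n\ge1$,
\begin{equation}\label{eq-low}
q^{en}\,b_nb_0=S_n(a)+\big(\text{a $q\BZ[q]$-linear combination of multicurves}\big).
\end{equation}

An orientation preserving, $\pi_1$-injective embedding into $\Sigma$ takes multicurves to multicurves, so it preserves \eqref{eq-ab} and \eqref{eq-low}. Suppose $3g+p\ge4$ and $c$ is a non-peripheral curve on $\Sigma$. Extend $c$ to a pants decomposition, and glue the one or two open pairs of pants adjacent to $c$ along $c$. This gives such an embedding of $\Sigma_{1,1}$ or $\Sigma_{0,4}$. Composing with a mapping class, we can give $c$ any label.

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
In both parts (A2) holds, because the $P^c_n(c)$ belong to $B_\bP$ and form a basis of the subalgebra $R[c]$.

(a) By Theorem~\ref{thm-lty} and Lemma~\ref{lem-const}, we have $(P_n)\ge(\hT_n)$, $P_1=x$ and $P_n\in K[x]$. The upper bound now follows as in \cite{LTY}. Let $a$ be a non-peripheral curve, and choose an embedding as above. The curves $b_n$ and $b_0$ belong to $B_\bP$, so the left side of \eqref{eq-low} has coefficients in $R_+$ in this basis. The transition matrix between $B_\bP$ and the multicurve basis has entries in $K$. Taking the coefficient of $q^0$, we find that $S_n(a)$ is a $K_+$-linear combination of elements of $B_\bP$, necessarily of the $P_k(a)$.

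(b) Given a curve $a$, choose a curve $\beta$ with $m=I(a,\beta)>0$, and write $P^a_n=\sum_kd_k\hT_k$. By \eqref{eq-many}, the coefficient of $\bP(\beta_k)$ in $P^a_n(a)\bP(\beta)$ is $q^{km}d_k$. So $d_k\in R_+$, and $P^a\ge(\hT_n)$. In particular $P^c_1=x+\delta_c$ with $\delta_c\in R_+$, for every curve $c$.

We show that $\delta_c=0$. Take an embedding with $b_1=c$, and let $\kappa$ be the coefficient of $1\in B_\bP$ in $z$. By \eqref{eq-ab}, the coefficients of $1$ in $\bP(a)\bP(b_0)$ and $\bP(b_0)\bP(a)$ are
\[\kappa-q^{\pm e}\delta_c-q^{\mp e}\delta_{b_{-1}}-\delta_a\delta_{b_0}.\]
Both are in $R_+$. If $\kappa\in K$, it follows that $q^e\delta_c$ and $q^{-e}\delta_c$ are both in $K$, so $\delta_c=0$.

A non-separating curve $c$ lies in an embedded $\Sigma_{1,1}$, where $\kappa=0$. Thus $\delta_c=0$, and $P^c$ has coefficients in $K$ by Lemma~\ref{lem-const}. If $c$ is separating, each side of $c$ has positive genus, and so contains a pair of pants bounded by $c$ and two non-separating curves. This gives an embedded $\Sigma_{0,4}$ in which all $\gamma_i$ are non-separating in $\Sigma$. Then $\kappa\in K$ by the previous case, and again $\delta_c=0$.

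By Lemma~\ref{lem-const}, all $P^c$ have coefficients in $K$. The argument of (a) now gives $P^a\le(S_n)$ for every curve $a$.
\end{proof}

\section{Admissible Sequences, Proof of Theorem~\ref{thm-class}}\label{sec-class}

In this section the ground ring is $\BZ$. The strategy is to look at the first index $\ell$ at which an admissible sequence differs from $(S_n)$. There turn out to be at most two choices for $P_\ell$. One leads to $D^{(m)}$ and the other to $\St_\ell$.

\subsection{Weights}
Substituting $x=t+t^{-1}$, we view $f\in\BZ[x]$ as a Laurent polynomial in $t$. The exponents with non-zero coefficient are the \emph{weights} of $f$, and $f$ is \emph{multiplicity free} if all its Laurent coefficients are $0$ or $1$. The inequality $(P_n)\ge(\hT_n)$ says that every $P_n$ has non-negative Laurent coefficients. Note that $S_i$ and $S_j$ have a common weight, namely $0$ or $1$, whenever $i,j\ge0$ have the same parity.

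For a normalized sequence $P$, let $\phi_n(f)$ be the coefficient of $P_n$ in $f$. We say that $P_n$ \emph{occurs} in $f$ if $\phi_n(f)\ne0$, and that $f$ is \emph{$P$-positive} if all $\phi_n(f)\ge0$. Condition (A2) says that $P$-positive polynomials are closed under multiplication.

\begin{lemma}\label{lem-weights}
Let $P$ be admissible and let $f$ be $P$-positive.
\begin{enumerate}
\item[(a)] If $P_n$ occurs in $f$, then every weight of $P_n$ is a weight of $f$, and $xf-xP_n$ is $P$-positive.
\item[(b)] If $f$ is multiplicity free, then it is a sum of distinct members of $P$, no two of which have a common weight.
\item[(c)] Each $P_n$ is multiplicity free, and its weights have the parity of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no cancellation of Laurent coefficients in $f=\sum\phi_n(f)P_n$. This gives (b) and the first half of (a). Taking $f=S_n$ gives (c). The second half of (a) holds because $x=P_1$ and $f-P_n$ are $P$-positive.
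\end{proof}

\subsection{Two constructions}

\begin{lemma}\label{lem-D}
The sequence $D=D^{(m)}$ is admissible for every $m\in\{1,2,\dots,\infty\}$.
\end{lemma}

\begin{proof}
By the Clebsch--Gordan rule, $S_iS_j$ is a sum of polynomials $S_n$. This settles $m=\infty$, so let $m$ be finite. The Laurent coefficients of $D_n$ are non-negative, and $S_n=D_n+D_{n-2m}+D_{n-4m}+\cdots$. So (A1) holds, and $D_iD_j=S_iS_j$ is $D$-positive when $i,j<2m$. Next,
\[S_{m-1}T_r=\begin{cases}S_{m-1+r}+S_{m-1-r},&1\le r\le m,\\ D_{m-1+r},&r>m.\end{cases}\]
Hence $S_{m-1}h$ is $D$-positive whenever $h$ has non-negative Laurent coefficients. For $i\ge2m$, the product $D_iD_j=S_{m-1}\cdot T_{i-m+1}D_j$ is of this form.
\end{proof}

Let $y=T_\ell(x)=t^\ell+t^{-\ell}$. For $0\le j<\ell$ and $k\ge0$,
\begin{equation}\label{eq-weyl}
S_{j+\ell k}(x)=S_j(x)S_k(y)+S_{\ell-2-j}(x)S_{k-1}(y).
\end{equation}
Indeed, the weights of the first term form runs of length $j+1$ and step $2$, centered at $\ell k,\ell(k-2),\dots,-\ell k$, and those of the second term fill the gaps. This is the familiar decomposition of a Weyl character of quantum $\mathfrak{sl}_2$ at a root of unity.

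\begin{lemma}\label{lem-St}
A normalized sequence $Q$ is admissible if and only if $P=\St_\ell(Q)$ is.
\end{lemma}

\begin{proof}
Suppose $Q$ is admissible. Each $P_n$ has non-negative Laurent coefficients, and each $S_n$ is $P$-positive by \eqref{eq-weyl}. Hence $S_i(x)S_j(x)$ is $P$-positive. By (A2) for $Q$, multiplication by $Q_u(y)$ preserves $P$-positivity. So $S_i(x)S_j(x)Q_u(y)Q_v(y)$ is $P$-positive, which is (A2) for $P$.

Suppose $P$ is admissible. Since $Q_k(y)=P_{\ell k}$, the sequence $Q$ satisfies (A2) and the lower bound in (A1). The upper bound follows from $S_{\ell-1}(x)S_k(y)=S_{\ell-1+\ell k}(x)$, a case of \eqref{eq-weyl}.
\end{proof}

\subsection{The first deviation from $(S_n)$}
In this subsection and the next, $P\neq(S_n)$ is admissible, and $\ell\ge2$ is the least index with $P_\ell\ne S_\ell$.

\begin{lemma}\label{lem-first}
Either $P_\ell=T_\ell$, or $\ell=2m\ge4$ and $P_\ell=S_\ell-1$.
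\end{lemma}

\begin{proof}
By Lemma~\ref{lem-weights}, $S_\ell-P_\ell$ is a sum of polynomials $S_i$, with $i<\ell$ of the parity of $\ell$, no two of which have a common weight. So there is only one of them, and $P_\ell=S_\ell-S_i$. Then
\[xP_\ell=S_{\ell+1}+S_{\ell-1}-S_{i+1}-S_{i-1}.\]
If $0<i<\ell-2$, the last three terms are distinct members of $P$. Since $xP_\ell$ is $P$-positive, both $S_{i+1}$ and $S_{i-1}$ must occur in $S_{\ell+1}$. This contradicts Lemma~\ref{lem-weights}(b). So $i=\ell-2$ or $i=0$.
\end{proof}

\begin{lemma}\label{lem-rigid}
(a) If $\ell=2m\ge4$ and $P_\ell=S_\ell-1$, then $P=D^{(m)}$.

(b) If $P_2=T_2$ and $P_3=T_3$, then $P=D^{(1)}$.
\end{lemma}

\begin{proof}
(a) Write $D=D^{(m)}$, and assume $P_r=D_r$ for $r\le n$, where $n\ge2m$. We have $xP_n=D_{n+1}+D_{n-1}$. Since $m\ge2$, the coefficient of $t^{n-1}$ in $xP_n$ is $2$. The polynomial $P_{n+1}$ occurs once in $xP_n$ and contributes at most $1$ to this coefficient. The only other member of $P$ which can contribute is $P_{n-1}$, so it occurs too. Hence $D_{n+1}=xP_n-P_{n-1}$ is $P$-positive.

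Suppose that $P_r=D_r$ occurs in $D_{n+1}$ for some $r\le n$. Then its non-negative weights are among $n-1,n-3,\dots,n+3-2m$. These are $m-1$ numbers, all at least $3$. But $D_r$ has the weight $0$ or $1$ if $r<2m$, and has $m$ positive weights if $r\ge2m$. So there is no such $r$, and $P_{n+1}=D_{n+1}$.

(b) This is the argument of \cite[Theorem 2.4(b)]{LTY}. Assume $P_r=\hT_r$ for $r<n$, where $n\ge4$. Then $P_n$ occurs in both $P_1P_{n-1}=T_n+T_{n-2}$ and $P_2P_{n-2}=T_n+T_{n-4}$. Their only common weights are $\pm n$, so $P_n=T_n$.
\end{proof}

\subsection{Factorization}
By Lemma~\ref{lem-weights}(c), $P_3$ is $T_3$ or $S_3$. So the remaining case is
\begin{equation}\label{eq-case}
P_\ell=T_\ell=y,\qquad\text{and}\quad P_3=S_3=xy\ \text{ if }\ \ell=2.
\end{equation}
We assume \eqref{eq-case} throughout this subsection.

The power $y^k$ is $P$-positive and $P_{\ell k}$ occurs in it. So the weights of $P_{\ell k}$ have the form $\ell u$ with $u\equiv k\pmod2$, and we can write
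\[P_{\ell k}=Q_k(y).\]
Here $Q$ is a normalized sequence, and $Q_k$ is multiplicity free and is an even or odd polynomial according to the parity of $k$. The $Q_k(y)$ form a basis of $\BZ[y]$, so they are the only members of $P$ which occur in elements of $\BZ[y]$.

Our goal is $P=\St_\ell(Q)$. For $0\le r<\ell$, the product $S_r(x)Q_k(y)=P_rP_{\ell k}$ is $P$-positive. Its weights form runs of length $r+1$ and step $2$, whose centers differ by multiples of $2\ell$. These runs are disjoint, so the product is multiplicity free. They are separated by gaps if $r<\ell-1$.

The key step is to determine the functionals $\phi_0,\dots,\phi_{\ell-1}$, which belong to the members $S_0,\dots,S_{\ell-1}$ of $P$.

\begin{lemma}\label{lem-key}
If $0\le i,r<\ell$ and $k\ge1$, then $S_i$ does not occur in $S_r(x)Q_k(y)$.
\end{lemma}

\begin{proof}
Fix $k$, and put $X_r=S_r(x)Q_k(y)$, so that $X_{-1}=0$ and $X_0=P_{\ell k}$. Since $xS_{\ell-1}=2S_{\ell-2}+y$,
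\begin{equation}\label{eq-X}
xX_r=X_{r+1}+X_{r-1}\quad(0\le r\le\ell-2),\qquad xX_{\ell-1}=2X_{\ell-2}+yQ_k(y).
\end{equation}
No $S_i$ with $0<i<\ell$ occurs in $yQ_k(y)$. The weights of $X_r$ all have the same parity, so by Lemma~\ref{lem-weights} at most one of $S_0,\dots,S_{\ell-1}$ occurs in each $X_r$.

Suppose some $S_i$ occurs in some $X_r$, and take $i<\ell$ as large as possible. If $i\le\ell-2$, then $S_{i+1}$ occurs in $xS_i$, and hence in $xX_r$ by Lemma~\ref{lem-weights}(a). By \eqref{eq-X} it occurs in one of $X_0,\dots,X_{\ell-1}$, against the choice of $i$. So $i=\ell-1$. The weights of $S_{\ell-1}$ form a run of length $\ell$, which forces $r=\ell-1$. By Lemma~\ref{lem-weights}(a),
\begin{equation}\label{eq-top}
xX_{\ell-1}-xS_{\ell-1}=2X_{\ell-2}+yQ_k(y)-2S_{\ell-2}-y\quad\text{is $P$-positive.}
\end{equation}

First let $\ell\ge3$. Then \eqref{eq-top} shows that $S_{\ell-2}$ occurs in $X_{\ell-2}$. Suppose $1\le r\le\ell-2$, that $S_{r+1}$ occurs in $X_{r+1}$, and that $S_r$ occurs in $X_r$. Then $S_{r-1}$ occurs in $xX_r=X_{r+1}+X_{r-1}$. It cannot occur in $X_{r+1}$, since $S_{r+1}$ does. So it occurs in $X_{r-1}$. By descending induction $S_0$ occurs in $X_0=P_{\ell k}$, which is absurd.

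Now let $\ell=2$. The polynomial in \eqref{eq-top} is $2Q_k(y)+yQ_k(y)-2-y$, and its even and odd parts in $y$ are separately $P$-positive. If $k$ is even, the even part is $2Q_k(y)-2Q_0(y)$, which is not $P$-positive. If $k$ is odd, the odd part is $2Q_k(y)-Q_1(y)$, which forces $k=1$. But then $X_1=xy=P_3$ by \eqref{eq-case}, and $S_1$ does not occur in it.
\end{proof}

For a polynomial $h$, let $\psi(h)$ be the coefficient of $Q_0$ in its expansion in the basis $Q$. Lemma~\ref{lem-key} gives
\begin{equation}\label{eq-phi}
\phi_i\big(S_r(x)h(y)\big)=\delta_{ir}\,\psi(h),\qquad 0\le i,r<\ell,
\end{equation}
where $\delta_{ir}$ is the Kronecker symbol.

\begin{lemma}\label{lem-pair}
We have $\psi(Q_vQ_u)\ge0$, with equality if $u$ and $v$ have different parities. For every $u$ there is a $v$ with $\psi(Q_vQ_u)>0$.
\end{lemma}

\begin{proof}
The number $\psi(Q_vQ_u)=\phi_0(P_{\ell v}P_{\ell u})$ is non-negative by (A2), and $\psi$ vanishes on odd polynomials. By \eqref{eq-phi}, \eqref{eq-weyl} and (A1),
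\[\psi(S_k)=\phi_{\ell-1}(S_{\ell-1+\ell k})\ge0\qquad\text{for all }k\ge0.\]
Now $S_uQ_u=\sum_wS_{u+w}$, where $w$ runs over the weights of $Q_u$. All indices $u+w$ are non-negative, and $w=-u$ contributes $S_0$. Hence $\psi(S_uQ_u)\ge1$. Expanding $S_u$ in the basis $Q$, we find a $v$ with $\psi(Q_vQ_u)\neq0$.
\end{proof}

\begin{lemma}\label{lem-factor}
Under the assumption \eqref{eq-case}, $P=\St_\ell(Q)$.
\end{lemma}

\begin{proof}
Suppose not. Let $n=j+\ell k$, with $0\le j<\ell$, be the least index at which the two sequences differ. Then $j\ge1$ by the definition of $Q$. Applying Lemma~\ref{lem-weights}(b) to $S_j(x)Q_k(y)$, we get
\[P_n=S_j(x)Q_k(y)-\sum_{(i,u)\in E}S_i(x)Q_u(y),\]
where $E$ is a non-empty set of pairs with $0\le i<\ell$ and $i+\ell u<n$.

Let $(i,u)\in E$, and choose $v$ with $\psi(Q_vQ_u)>0$. The product $Q_v(y)P_n$ is $P$-positive, so by \eqref{eq-phi}
\[0\le\phi_i\big(Q_v(y)P_n\big)=\delta_{ij}\,\psi(Q_vQ_k)-\sum_{u':\,(i,u')\in E}\psi(Q_vQ_{u'}).\]
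The last sum is strictly positive by Lemma~\ref{lem-pair}. Therefore $i=j$ and $\psi(Q_vQ_k)>0$, and so $k$, $v$ and $u$ have the same parity. We conclude that
\[P_n=S_j(x)f(y),\qquad f=Q_k-\sum_{u\in U}Q_u,\]
where $U$ is a non-empty set of integers $u<k$ with the parity of $k$. Fix $u\in U$.

If $j\le\ell-2$, then $xP_n=S_{j+1}(x)f(y)+S_{j-1}(x)f(y)$. After expanding $f$, every product other than $S_{j+1}(x)Q_k(y)$ has degree less than $n$, and these products are distinct members of $P$. Among them, $S_{j+1}(x)Q_u(y)$ and $S_{j-1}(x)Q_u(y)$ have coefficient $-1$. Since $xP_n$ is $P$-positive, both must occur in $S_{j+1}(x)Q_k(y)$. They have a common weight, which contradicts Lemma~\ref{lem-weights}(b).

If $j=\ell-1$, then $xP_n=2S_{\ell-2}(x)f(y)+yf(y)$. The member $S_{\ell-2}(x)Q_u(y)$ of $P$ has coefficient $-2$ in the first term. It does not occur in $yf(y)$: for $\ell>2$ because it is not one of the $P_{\ell v}$, and for $\ell=2$ by parity. This contradicts the $P$-positivity of $xP_n$.
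\end{proof}

\subsection{Proofs of Theorems~\ref{thm-class} and~\ref{thm-2}}\label{sec-end}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
The sequences in the statement are admissible by Lemmas~\ref{lem-D} and~\ref{lem-St}. Conversely, let $P\ne D^{(\infty)}$ be admissible. By Lemmas~\ref{lem-first}, \ref{lem-rigid} and~\ref{lem-factor}, either $P=D^{(m)}$ with $m$ finite, or $P=\St_\ell(Q)$. In the second case $Q$ is admissible by Lemma~\ref{lem-St}.

For uniqueness, note that $\St_\ell(Q)$ first differs from $(S_n)$ at the index $\ell$, where it equals $T_\ell$. So it determines $\ell$, and then $Q$. For finite $m$, the sequence $D^{(m)}$ first differs from $(S_n)$ at the index $2m$, where it equals $S_{2m}-1$. This is $T_{2m}$ only for $m=1$, and $D^{(1)}_3=T_3$ is different from $\St_2(Q)_3=S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Theorem~\ref{thm-1}, the positive sequences are those which are admissible over $\BZ$. Since $T_k\circ T_l=T_{kl}$, the sequence of type (II) is $\St_{\ell_1}\cdots\St_{\ell_s}(D^{(m)})$, which is admissible. The sequence of type (I) agrees with $\St_{\ell_1}\cdots\St_{\ell_s}(Q)$ in degrees less than $L_s$, for every $s$ and every normalized $Q$. Each instance of (A1) or (A2) involves only finitely many degrees, so this sequence is admissible too.

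Conversely, apply Theorem~\ref{thm-class} repeatedly to an admissible sequence $P$. If the process reaches some $D^{(m)}$, then $P$ is of type (II). Otherwise it produces an infinite list $\ell_1,\ell_2,\dots$ such that $P$ has the form $\St_{\ell_1}\cdots\St_{\ell_s}(Q)$ for every $s$, and then $P$ is of type (I). The uniqueness statement in Theorem~\ref{thm-class} shows that $P$ determines the data.
\end{proof}

\end{document}
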